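\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\R)}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of flexibility for cyclic amalgams of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alonso, Brum and Rivas proved that every fixed-point-free action on the line of an amalgam $\F_n*_{\Z}\F_m$, with $n+m\geq 3$, is flexible, and deduced that these groups have no isolated left orders. We give a short elementary proof. It shows more: any such action can be modified near $+\infty$ so that it becomes an action by translations there. As a by-product, each of these groups has an action on the line whose conjugacy class is dense in the space of all actions.
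\end{abstract}

\noindent{\bf MSC 2020 classification}: 20F60, 20E06, 37C85, 37E05.

\section{Introduction}

The actions of a countable group $\Gamma$ on the line can be studied through two spaces. One is the space $\Rep(\Gamma)$ of representations of $\Gamma$ into $\Homeo$. The other is the compact space $\LO(\Gamma)$ of left invariant total orders on $\Gamma$ \cite{sikora}. Every left order is realized by an action without global fixed points. When the order is isolated this action is {\em locally rigid}, that is, semi-conjugate to all nearby fixed-point-free actions \cite{navas,abr,mr}. An action that is not locally rigid is called {\em flexible}. Results on flexibility therefore bear on the problem of deciding which groups have isolated orders.

Non-abelian free groups \cite{mccleary,navas} and free products \cite{rivas} have none, whereas the torus knot groups, which are amalgams of two cyclic groups, do have them \cite{hecke,ito}. Alonso, Brum and Rivas settled the case where a factor of the amalgam has larger rank. Throughout the paper
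$$G=\F_n*_{w_1=w_2}\F_m,\qquad n\geq 2,\quad m\geq 1,$$
where $w_1\in\F_n$ and $w_2\in\F_m$ are non-trivial.\footnote{Trivial words give the free group $\F_{n+m}$. It is also covered, being the amalgam of $\F_n$ and $\F_{m+1}$ along a generator.}

\begin{thm}[{\cite[Theorem 1.1]{abr}}]\label{teo flex}
Every representation $\rho:G\to\Homeo$ without global fixed points is flexible.
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{abr}}]\label{cor orders}
The space $\LO(G)$ has no isolated points.
\end{cor}

The purpose of this note is to give a short proof. The argument in \cite{abr} perturbs both factors so that $w_1$ and $w_2$ are sent to a common homeomorphism with prescribed dynamics. Its hardest part is to give the image of a word exactly one further fixed point, crossed transversally, by successive piecewise linear perturbations. The case $m=1$ needs a separate argument.

We make no attempt to control the fixed points of the word. We change the generators of $\F_n$ by hand, accept whatever homeomorphism $h$ this produces for $w_1$, and then solve the equation $w_2=h$ in the other factor. The equation is easy to solve because $\F_m$ may be allowed to acquire global fixed points, as long as $\F_n$ moves them.

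The outcome is the following stronger statement. Since $n\geq2$, there is a non-zero homomorphism $\F_n\to\R$ that kills $w_1$, and it extends to $G$ by zero on $\F_m$.

\begin{thm}\label{teo trans}
Let $\chi:G\to\R$ be a non-zero homomorphism vanishing on $\F_m$, and let $\rho\in\Rep(G)$ have no global fixed points. Given a finite set $E\subset G$ and $p\in\R$, there is $\rho'\in\Rep(G)$ without global fixed points such that
\begin{enumerate}
\item $\rho'(g)=\rho(g)$ on $(-\infty,p]$ for every $g\in E$;
\item for every $g\in G$, we have $\rho'(g)(x)=x+\chi(g)$ for all large $x$.
\end{enumerate}
\end{thm}

Theorem \ref{teo flex} follows by comparing $\chi$ with $-\chi$. Actions that end in translations can also be placed side by side. This extends to all our amalgams a result proved for surface groups in \cite[Theorem 1.4]{abr}.

\begin{thm}\label{teo dense}
Some action of $G$ without global fixed points has a dense conjugacy class in $\Rep(G)$.
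\end{thm}

Several ingredients come from earlier work, although we prove everything we need about them. The closest is the paper of Alonso and Brum \cite{ab}, which generalizes Corollary \ref{cor orders} to left orderable groups $\F_n*_{\Z}H$ but does not treat flexibility. Steps 1 and 4 in \S\ref{sec lemma} are their proof that word maps on $\Homeo$ are onto \cite[\S3]{ab}; see also Adeleke and Holland \cite{ah}. The idea of compressing an action into a half-line and filling in the complement is in \cite[\S4]{ab}, where the image of the word is kept unchanged and the aim is to create a stabilizer. The conclusion of Step 2 is essentially Case Ia of \cite[Lemma 4.1]{abr}, and the devices we use when $w_1$ acts trivially near $+\infty$ appear in \cite[\S3.1]{abr}. Our contribution is to let the image of the word change freely, so that one factor absorbs the perturbation of the other, and to reduce Step 2 to inserting one point in one graph.

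Definitions are collected in \S\ref{sec prelim}. In \S\ref{sec reduction} we state the only lemma of the paper and derive the results above from it. The lemma is proved in \S\ref{sec lemma}.

\section{Preliminaries}\label{sec prelim}

In this section $\Gamma$ is a group with a fixed finite generating set. A {\em letter} is a generator or the inverse of one, and an {\em action} is an element of $\Rep(\Gamma)$.

\subsection{Flexibility and local rigidity}

A sequence of actions converges when the images of each generator converge uniformly on compact sets. We write $\Fix(\rho)$ for the set of global fixed points of $\rho$, and $\Rep_\#(\Gamma)$ for the space of actions with $\Fix(\rho)=\emptyset$.

\begin{defi}
Two actions $\rho_1,\rho_2$ are {\em semi-conjugate} if some non-decreasing map $c:\R\to\R$, unbounded in both directions, satisfies $c\circ\rho_1(g)=\rho_2(g)\circ c$ for all $g\in\Gamma$. An action $\rho\in\Rep_\#(\Gamma)$ is {\em flexible} if it is a limit of actions in $\Rep_\#(\Gamma)$ that are not semi-conjugate to it.
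\end{defi}

\begin{rem}\label{rem escape}
Say that $g$ {\em escapes} under $\rho$ if $\rho(g)^k(x)\to+\infty$ as $k\to+\infty$ for some $x$, and hence for all large $x$. This property is invariant under semi-conjugacy. Indeed $c(\rho_1(g)^k(x))=\rho_2(g)^k(c(x))$, and a sequence tends to $+\infty$ if and only if its image under $c$ does.
\end{rem}

\subsection{Trajectories and gluing}

The {\em trajectory} of $x$ along a word $s_\ell\cdots s_1$, under an action $\rho$, is the sequence given by $x_0=x$ and $x_j=\rho(s_j)(x_{j-1})$.

\begin{defi}
Two elements of $\Homeo$ {\em agree below $M$} if their graphs have the same intersection with the quadrant $(-\infty,M]^2$. They {\em agree above $N$} if the same holds for $[N,+\infty)^2$. Two actions agree below $M$, or above $N$, if the images of each generator do.
\end{defi}

\begin{rem}\label{rem agree}
The definition is unchanged by passing to inverses. Thus actions $\rho,\rho'$ that agree below $M$ have the same trajectories inside $(-\infty,M]$, and the same global fixed points there. If the trajectory of $p$ along a word $w$ stays in $(-\infty,M]$, then so do those of all smaller points, and therefore $\rho'(w)=\rho(w)$ on $(-\infty,p]$.
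\end{rem}

\begin{rem}[Gluing]\label{rem glue}
Let $f_1,f_2\in\Homeo$ and $M<N$. The graph of $f_1$ meets $(-\infty,M]^2$ in an initial arc, and the graph of $f_2$ meets $[N,+\infty)^2$ in a final arc. Joining these arcs by a segment gives a homeomorphism that agrees with $f_1$ below $M$ and with $f_2$ above $N$. With two segments, we can also make its graph pass through any point lying strictly between the two arcs in both coordinates.
\end{rem}

\subsection{Group orders and dynamical realizations}\label{sec orders}

A basic neighbourhood of $\prec$ in $\LO(\Gamma)$ consists of the left orders in which a given finite set of $\prec$-positive elements remains positive. For Corollary \ref{cor orders} we use a standard fact \cite{god}: every left order $\prec$ on a non-trivial countable group has a {\em dynamical realization}, an action $\rho$ without global fixed points such that $g\prec g'$ if and only if $\rho(g)(0)<\rho(g')(0)$.

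\section{Reduction to the main lemma}\label{sec reduction}

We generate $G$ by a basis of $\F_n$ together with a basis of $\F_m$. Replacing the latter by a conjugate basis, we assume that $w_2$ is cyclically reduced.

The lemma says that a change made far to the right in the image of a word can be realized by changing the generators far to the right.

\begin{lem}\label{lem main}
Let $w\in\F_m$ be non-trivial and cyclically reduced, let $\beta\in\Rep(\F_m)$, and put $f=\beta(w)$. Let $q\in\R$ be such that
$$f(q)>q\qquad\text{or}\qquad f\text{ is the identity on }[q,+\infty).\eqno(*)$$
Suppose that $h\in\Homeo$ equals $f$ on $(-\infty,q']$ for some $q'>q$, and equals the identity near $+\infty$. Then there is $\beta'\in\Rep(\F_m)$ that agrees with $\beta$ below $q$, is trivial near $+\infty$, and satisfies $\beta'(w)=h$.
\end{lem}

\noindent{\bf Dependencies.} Lemma \ref{lem main} gives Theorem \ref{teo trans}, which gives everything else. The proof of Theorem \ref{teo flex} consists of \S\ref{sec flex} and \S\ref{sec lemma} only.

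\subsection{Flexibility in amalgamated free products}\label{sec flex}

\begin{proof}[Proof of Theorem \ref{teo trans}]
By Remark \ref{rem agree} there is $q_0$ such that (1) holds for every action that agrees with $\rho$ below $q_0$. Let $\alpha$ and $\beta$ be the restrictions of $\rho$ to $\F_n$ and $\F_m$, and put $f=\alpha(w_1)=\beta(w_2)$.

\step{Choice of $q$.} We may assume that $\alpha$ moves arbitrarily large points. Indeed, if $\alpha$ is trivial on $[t,+\infty)$, with $t\geq q_0$, let $g\in\F_n$ act there by $x\mapsto t+e^{\chi(g)}(x-t)$ instead. This creates no fixed points, changes nothing below $q_0$, and preserves $f$ because $\chi(w_1)=0$.

There is then a point $q\geq q_0$ outside $\Fix(\alpha)$ that satisfies $(*)$. If $f$ is the identity near $+\infty$, take any large point moved by $\alpha$. Otherwise take a large point moved by $f$, and invert both $w_1$ and $w_2$ if $f(q)<q$.

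\step{The first factor.} Take $q'>q$ in the component of $\R\setminus\Fix(\alpha)$ that contains $q$, and let $M$ be the largest point of the trajectory of $q'$ along $w_1$. The component is $\alpha$-invariant, so $\alpha$ has no global fixed point in $[q,M]$.

Choose a generator $a$ of $\F_n$ with $\chi(a)\neq0$. Since $n\geq2$ there is another generator $b$, and after inverting it if necessary we have $\alpha(b)(M)\geq M$. Define $\alpha'\in\Rep(\F_n)$ as follows.
\begin{itemize}
\item For each generator $s\neq b$, let $\alpha'(s)$ agree with $\alpha(s)$ below $M$ and with $x\mapsto x+\chi(s)$ above $M+1$. Pick $N>M$ such that $\alpha'(a)$ fixes no point of $[N,+\infty)$.
\item Let $\alpha'(b)$ equal $\alpha(b)$ on $(-\infty,M]$, continue with slope $2$ on $[M,N]$, and equal $x\mapsto x+\chi(b)$ near $+\infty$. It fixes no point of $(M,N]$.
\end{itemize}
Thus $\alpha'$ agrees with $\alpha$ below $M$ and has no global fixed point in $[q,+\infty)$. The map $h=\alpha'(w_1)$ equals $f$ on $(-\infty,q']$ by Remark \ref{rem agree}. It is the identity near $+\infty$ because $\chi(w_1)=0$.

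\step{The second factor.} Lemma \ref{lem main}, applied to $w_2$, $\beta$, $q$ and $h$, gives $\beta'$ with $\beta'(w_2)=h=\alpha'(w_1)$. So $\alpha'$ and $\beta'$ define an action $\rho'$ of $G$. It agrees with $\rho$ below $q$, hence satisfies (1) and has no global fixed point in $(-\infty,q]$. It has none in $[q,+\infty)$ because $\alpha'$ has none. Finally, (2) holds for the generators, and therefore for all of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo flex}]
Fix $\chi$ as in Theorem \ref{teo trans} and $a\in G$ with $\chi(a)>0$. That theorem expresses $\rho$ as a limit of fixed-point-free actions under which $a$ escapes. Applied to $-\chi$, it expresses $\rho$ as a limit of fixed-point-free actions under which $a$ does not escape. By Remark \ref{rem escape}, one of these two families contains no action semi-conjugate to $\rho$.
\end{proof}

\subsection{Orderings of the amalgam}

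\begin{proof}[Proof of Corollary \ref{cor orders}]
Let $\prec$ be a left order and $E$ a finite set of positive elements. Keep $\chi$ and $a$ as above. Applying Theorem \ref{teo trans} to a dynamical realization of $\prec$, with $p=0$ and $\pm\chi$, we get two actions $\rho_\pm$. Define left orders $\prec_\pm$ by comparing the points $\rho_\pm(g)(0)$ and breaking ties with $\prec$. The set $E$ is positive in both, so it suffices to show that they differ.

Suppose they coincide. The orbit of $0$ is unbounded above under each of $\rho_\pm$, since its supremum would otherwise be a global fixed point. Taking $g$ large in the common order, we can therefore make both points $\rho_\pm(g)(0)$ as large as we like. Then (2) gives $g\prec_+ag$ and $ag\prec_-g$, a contradiction.
\end{proof}

\subsection{Construction of a dense conjugacy class}

\begin{proof}[Proof of Theorem \ref{teo dense}]
Fix $\chi$ as before. Call $\rho\in\Rep_\#(G)$ {\em straight} if every letter $s$ acts as $x\mapsto x+\chi(s)$ outside some compact interval, which we call a {\em core}. Apply Theorem \ref{teo trans} and then its mirror image at $-\infty$. This shows that, for any action in $\Rep_\#(G)$ and any compact set, there is a straight action whose generators take the same values on that set.

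A finite or infinite sequence of straight actions $\rho_i$ can be {\em concatenated}. Conjugate them by translations so that their cores $K_1<K_2<\cdots$ are far apart, and let $\theta(s)$ be $\rho_i(s)$ on $K_i$ and $x\mapsto x+\chi(s)$ elsewhere. A trajectory needs at least $d/\max_s|\chi(s)|$ steps to cross a gap of length $d$. So, when the gaps are long enough, each trajectory along $w_1w_2^{-1}$ meets at most one core. It is then a trajectory of a single $\rho_i$, and closes up. Hence $\theta$ is an action of $G$, and it has no global fixed points.

Since $\Rep_\#(G)$ is separable and metrizable, it has a countable dense set of straight actions. List them as $\rho_1,\rho_2,\ldots$, each one infinitely often, and give $\rho_i$ a core containing $[-i,i]$. The conjugates of their concatenation are dense in $\Rep_\#(G)$.

It remains to approximate an arbitrary $\rho\in\Rep(G)$ by elements of $\Rep_\#(G)$. Take a flow $\Phi^t$ that moves exactly the interior points of $\Fix(\rho)$. Replacing $\rho(g)$ by $\Phi^{\varepsilon\chi(g)}\rho(g)$, with $\varepsilon>0$ small, we may assume that $\Fix(\rho)$ has empty interior. In $\Homeo$, pointwise convergence on a dense set implies uniform convergence on compact sets. It is therefore enough, given a finite set $X\subset\R\setminus\Fix(\rho)$, to find an element of $\Rep_\#(G)$ whose generators coincide with those of $\rho$ on $X$.

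Let $Y$ consist of $X$ and its images under the generators, and let $I_1<\cdots<I_k$ be the components of $\R\setminus\Fix(\rho)$ that meet $X$. Identify each $I_j$ with $\R$, preserving orientation. Replace the action on $I_j$ by a straight one with the same values on $X\cap I_j$, and with a core containing $Y\cap I_j$. In the concatenation of these $k$ actions, the copies of the points of $Y$ appear in their original order. Conjugating by a homeomorphism that returns them to their places gives the required action.
\end{proof}

\section{Proof of Lemma \ref{lem main}}\label{sec lemma}

Write $w=s_\ell\cdots s_1$ as a product of letters, and define $s_j$ for all $j\in\Z$ by $s_{j+\ell}=s_j$. Since $w$ is cyclically reduced, $s_{j+1}\neq s_j^{-1}$ for every $j$.

\step{Step 1: a model.} {\em There is $\sigma\in\Rep(\F_m)$ with $\sigma(s_j)(j-1)=j$ for all $j\in\Z$.}

\smallskip
The graph of a generator $s$ is required to contain $(j-1,j)$ when $s_j=s$, and $(j,j-1)$ when $s_j=s^{-1}$. Both coordinates of these points increase strictly with $j$. This is clear for indices that differ by at least $2$, and two consecutive indices can only give points of the same type. Interpolate linearly, and let the generators absent from $w$ act trivially.

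Note that $\sigma(w)$ sends $i\ell$ to $(i+1)\ell$ for all $i\in\Z$, so it has no fixed points.

\step{Step 2: sending $q$ to infinity.} {\em If $f(q)>q$, there is $\gamma\in\Rep(\F_m)$ that agrees with $\beta$ below $q$, such that $\gamma(w)=f$ on $(-\infty,q]$ and $\gamma(w)^i(q)\to+\infty$.}

\smallskip
Put $z_0=q$ and $z_j=\beta(s_j)(z_{j-1})$ for $j\geq1$, and let $M=\max\{z_0,\ldots,z_\ell\}$. From $z_\ell>z_0$ we get $z_{j+\ell}>z_j$ for all $j\geq0$. Hence there is a first index $k$ with $z_k>M$. Choose an integer $N>M$ with $N\equiv k\pmod\ell$, and write $s=s_k=s_N$. Then
$$z_{k-1}\leq M<\beta(s)(z_{k-1})\qquad\text{and}\qquad\sigma(s)(N-1)=N.$$
It follows that the point $(z_{k-1},N)$ is, in both coordinates, strictly larger than every point of the graph of $\beta(s)$ in $(-\infty,M]^2$, and strictly smaller than every point of the graph of $\sigma(s)$ in $[N,+\infty)^2$. By Remark \ref{rem glue} there is an action $\gamma$ that agrees with $\beta$ below $M$, agrees with $\sigma$ above $N$, and has $\gamma(s)(z_{k-1})=N$. Under $\gamma$, the trajectory of $q$ along $\cdots s_3s_2s_1$ is
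$$z_0,\ \ldots,\ z_{k-1},\ N,\ N+1,\ N+2,\ \ldots,$$
so $\gamma(w)^i(q)\to+\infty$. By the choice of $M$ and Remark \ref{rem agree}, $\gamma(w)=f$ on $(-\infty,q]$.

\step{Step 3: compressing.} {\em There are an action $\gamma$ that agrees with $\beta$ below $q$, a fixed point $y>q$ of $h$, and an increasing homeomorphism $\phi:\R\to(-\infty,y)$, equal to the identity on $(-\infty,q]$, such that $\phi\circ\gamma(w)=h\circ\phi$.}

\smallskip
If $f$ is the identity on $[q,+\infty)$, take $\gamma=\beta$ and $y=q'$. Then $h$ is the identity on $[q,y]$, and any $\phi$ that is the identity on $(-\infty,q]$ will do.

If $f(q)>q$, take $\gamma$ from Step 2 and write $\bar f=\gamma(w)$. The points $h^i(q)$ increase to the first fixed point $y$ of $h$ to the right of $q$. Since $\bar f=h$ on $(-\infty,q]$, the maps $\phi_i=h^i\bar f^{-i}$ satisfy $\phi_{i+1}=\phi_i$ on $(-\infty,\bar f^i(q)]$ for $i\geq0$. These half-lines exhaust $\R$, and their images $(-\infty,h^i(q)]$ exhaust $(-\infty,y)$. So the $\phi_i$ stabilize to a homeomorphism $\phi:\R\to(-\infty,y)$, which equals $\phi_0=\mathrm{id}$ on $(-\infty,q]$. The relation $\phi_{i+1}\bar f=h\phi_i$ gives $\phi\bar f=h\phi$.

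\step{Step 4: filling in.} On $(-\infty,y)$ put $\beta'=\phi\gamma\phi^{-1}$. In $[y,+\infty)$, let $\beta'$ fix every point that $h$ fixes. Each remaining component $I$ is an open interval on which $h$ has no fixed points. Both $h|_I$ and $\sigma(w)$ are then conjugate to a non-trivial translation, so there is a homeomorphism $\psi_I:\R\to I$, possibly decreasing, with $\psi_I\sigma(w)\psi_I^{-1}=h|_I$. Put $\beta'=\psi_I\sigma\psi_I^{-1}$ on $I$.

Every element of $\F_m$ now acts by an increasing bijection of $\R$, hence by a homeomorphism, and $\beta'(w)=h$. The action $\beta'$ is trivial near $+\infty$ because $h$ is. It agrees with $\beta$ below $q$ because $\gamma$ does and $\phi$ is the identity on $(-\infty,q]$. \hfill$\square$

\end{document}
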